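\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{Nilpotent Counterexamples to Newelski's Conjecture on Small Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{abstract}
For every prime $p$ and every $c\ge 2$ we construct a small profinite $p$-group in which all open subgroups have nilpotency class $c$. This refutes Newelski's Conjecture that small profinite groups are abelian-by-finite. We also prove that soluble small profinite groups are nilpotent-by-finite of finite exponent, and that every second countable profinite group with these two properties embeds in a small one.
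\end{abstract}
\maketitle

\section{Introduction}

\noindent The following problem was raised by L.~Newelski \cite{New01} and is known as his conjecture on small profinite groups:
\begin{center}
\emph{Every small profinite group has an open abelian subgroup.}
\end{center}
Here a profinite group $G$ comes with a chain $N_0\supseteq N_1\supseteq\dots$ of open normal subgroups with trivial intersection, and with a closed group $\Gamma$ of automorphisms that preserve every $N_n$. Thus $\Gamma$ is compact. The group is \emph{small} if $\Gamma$ has only countably many orbits on $G^m$ for every $m$. Small rings and other small profinite structures \cite{New02} are defined in the same way. The motivating examples are the quotients $G/G^0$ of definable groups in small theories.

Newelski developed an analogue of forking for these structures. F.~Wagner proved the conjecture for m-stable groups, that is, when the associated rank is an ordinal \cite{Wag03}. K.~Krupi\'nski found many abelian examples \cite{Kru05}. Krupi\'nski and Wagner studied the parallel conjecture that a small profinite ring has an open ideal with zero multiplication, and they obtained an open nil ideal \cite{KW06}. If $\Gamma$ is only required to be Polish, there are counterexamples \cite{Kru10}; see also \cite{KW13}. They do not apply to compact $\Gamma$. The conjecture is usually divided into three steps:
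\begin{itemize}
\item[(A)] Small profinite groups are soluble-by-finite.
\item[(B)] Soluble small profinite groups are nilpotent-by-finite.
\item[(C)] Nilpotent small profinite groups are abelian-by-finite.
\end{itemize}
As far as we know, none of them had been decided. We show that (C) fails for every prime and every nilpotency class $c\ge2$. Hence the conjecture is false, and so is the conjecture for rings. We also prove (B). Step (A) remains open.

Our use of filtrations follows A.~Baudisch's counterexamples to Zil'ber's Conjecture \cite{Bau19}. He makes a graduation part of the structure of a nilpotent Lie algebra. This gives free amalgamation with explicit bases \cite{Bau16}, and then a limit in which the type of a finite strong substructure depends only on its isomorphism type. (See \cite{EMRS} for amalgamation with a central series in place of a graduation.) We obtain a similar property with a projective limit of wreath products in place of a direct limit. The predimension and the collapse of \cite{Bau19} serve to obtain finite rank, which Wagner's theorem excludes here, and we do not use them.

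In section 2 we introduce a class $\K_c$ of finite filtered $p$-groups. Their graded Lie algebras give a basis of the group algebra over any subgroup. In section 3 this is used to extend cocycles from a subgroup to the whole group. In section 4 we define a functor $\Sf$ on $\K_c$, a truncated regular wreath product. Its two main properties are filtered versions of classical facts on wreath products, namely Shapiro's Lemma and the Kaloujnine--Krasner embedding. Wreath products and central series were already combined by G.~Higman to amalgamate $p$-groups \cite{Hig64}.

In section 5 we iterate $\Sf$ and show that the projective limit is small and universal. Section 6 contains the counterexamples (Theorem \ref{main}). They also give a small profinite structure that is not m-normal. In section 7 we get a counterexample of the form $G/G^0$ in a small superstable theory. In section 8 we prove (B) and determine the closed subgroups of soluble-by-finite small profinite groups (Theorem \ref{char}).

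\section{The class $\K_c$}

\noindent We fix a prime $p$ and an integer $c\ge1$. Let $k$ be the field with $p$ elements. We write $[g,h]=g^{-1}h^{-1}gh$.

\begin{definition}
A \emph{filtration} of a group $G$ is a chain of subgroups $G=G_1\supseteq G_2\supseteq\dots$ such that
\[ G_{c+1}=1,\qquad [G_i,G_j]\subseteq G_{i+j},\qquad g^p\in G_{pi}\ \text{ for } g\in G_i. \]
For $g\ne1$ let $\deg g$ be the largest $i$ with $g\in G_i$. Let $\K_c$ be the class of finite groups with a filtration.
\end{definition}

\noindent A subgroup $A\subseteq G$ carries the filtration $A_i=A\cap G_i$. A quotient carries the images of the $G_i$. An \emph{embedding} is a homomorphism $e:A\to G$ with $e^{-1}(G_i)=A_i$ for all $i$. The case $i=c+1$ says that $e$ is injective. Automorphisms of a filtered group are required to preserve each $G_i$.

A filtered group is nilpotent of class at most $c$, and its exponent is a power of $p$. In particular it is locally finite. The commutator makes $\gr G=\bigoplus_i G_i/G_{i+1}$ a graded Lie algebra over $k$.

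\begin{definition}
For $G\in\K_c$ and $n\ge1$ let $J_n(G)\subseteq k[G]$ be the span of all products
\[ (g_1-1)\cdots(g_r-1)\quad\text{with } g_j\in G_{i_j} \text{ and } i_1+\dots+i_r\ge n. \]
For $n\le0$ put $J_n(G)=k[G]$.
\end{definition}

\noindent The $J_n(G)$ are ideals with $J_iJ_j\subseteq J_{i+j}$, and $J_1(G)$ is the augmentation ideal. Since that ideal is nilpotent, $J_n(G)=0$ for large $n$. The next lemma is due to Jennings \cite{Jen41} and Lazard \cite{Laz54}. We recall the proof, because we need an arbitrary order of the basis.

\begin{lemma}\label{jennings}
Let $G\in\K_c$, and let $x_1,\dots,x_m\in G$ represent a homogeneous basis of $\gr G$. Give the monomial
\[ (x_1-1)^{a_1}\cdots(x_m-1)^{a_m}\qquad(0\le a_j<p) \]
the weight $\sum_j a_j\deg x_j$. Then the monomials of weight at least $n$ form a basis of $J_n(G)$.
\end{lemma}

\begin{proof}
The map $g\mapsto g-1$ induces linear maps $G_i/G_{i+1}\to J_i/J_{i+1}$. Hence the graded algebra $\bigoplus_{n\ge0}J_n/J_{n+1}$ is generated by the classes $\xi_j$ of $x_j-1$, taken in degree $\deg x_j$. We have
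\[ (g-1)(h-1)-(h-1)(g-1)=hg([g,h]-1),\qquad (g-1)^p=g^p-1. \]
So $\xi_i\xi_j-\xi_j\xi_i$ and $\xi_j^p$ lie in the span of $\xi_1,\dots,\xi_m$. The usual straightening shows that the ordered monomials with exponents less than $p$ span the graded algebra. Their number is $p^m=|G|$, which is its dimension. Hence they form a basis, and the assertion follows.
\end{proof}

\begin{cor}\label{basis}
Let $A\subseteq G\in\K_c$. Then $k[G]$ has a basis $u_0=1,u_1,\dots,u_l$ as a right $k[A]$-module, and there are integers $w_0=0$ and $w_1,\dots,w_l>0$, such that $u_j\in J_{w_j}(G)$ and
\[ J_n(G)=\bigoplus_j u_jJ_{n-w_j}(A)\quad\text{for all } n. \]
In particular the map $\rho:k[G]\to k[A]$ with $\rho(\sum u_jr_j)=r_0$ is right $k[A]$-linear, and it satisfies $\rho(1)=1$ and $\rho(J_n(G))\subseteq J_n(A)$.
\end{cor}

\begin{proof}
$\gr A$ is a graded subalgebra of $\gr G$. Choose the $x_j$ so that a final segment lies in $A$ and represents a basis of $\gr A$. Let the $u_j$ be the monomials in the remaining elements, and let $w_j$ be their weights. Now apply Lemma \ref{jennings} to $G$ and to $A$.
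\end{proof}

\section{Extension of cocycles}

\noindent Let $G\in\K_c$. We identify functions $f:G\to k$ with linear forms on $k[G]$. They form a left $k[G]$-module by $(rf)(x)=f(xr)$.

\begin{definition}
Let $P_d(G)$ be the space of functions that vanish on $J_{d+1}(G)$. We think of them as polynomials of weighted degree at most $d$.
\end{definition}

\noindent Then $P_d(G)=0$ for $d<0$, and $P_0(G)$ consists of the constant functions. Furthermore
\begin{equation}\label{lower}
J_i(G)\,P_d(G)\subseteq P_{d-i}(G)\qquad(i\ge0).
\end{equation}

\begin{definition}
Let $A\subseteq G$ and $s\ge1$. An \emph{$s$-cocycle} on $A$ is a map $z:A\to P_{s-1}(G)$ such that
\[ z(ab)=z(a)+a\,z(b)\quad\text{and}\quad z(A_i)\subseteq P_{s-i}(G)\ \text{ for all } i. \]
\end{definition}

\noindent By (\ref{lower}), every $F\in P_s(G)$ gives an $s$-cocycle $g\mapsto gF-F$ on the whole of $G$. The next theorem takes the place of the amalgamation property.

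\begin{theorem}\label{cocycle}
For every $s$-cocycle $z$ on $A\subseteq G$ there is some $F\in P_s(G)$ with $z(a)=aF-F$ for all $a\in A$.
\end{theorem}

\begin{proof}
Extend $z$ linearly to $k[A]$. We have $z(1)=0$ and $z(a(b-1))=a\,z(b-1)$. Hence
\[ z(rr')=r\,z(r')\quad\text{for } r\in k[A],\ r'\in J_1(A). \]
In particular $z$ sends $(a_1-1)\cdots(a_m-1)$ to $(a_1-1)\cdots(a_{m-1}-1)z(a_m)$. By (\ref{lower}) we get $z(J_n(A))\subseteq P_{s-n}(G)$ for $n\ge1$. For $n\le0$ this inclusion is trivial.

Take the basis of Corollary \ref{basis} and define
\[ F\Big(\sum_j u_jr_j\Big)=\sum_j z(r_j)(u_j)\qquad(r_j\in k[A]). \]
If $r\in J_{s+1-w_j}(A)$, then $z(r)\in P_{w_j-1}(G)$, so $z(r)(u_j)=0$. Hence $F$ vanishes on $J_{s+1}(G)$. For $a\in A$ and $r\in k[A]$ we obtain
\[ (aF-F)(u_jr)=F(u_jr(a-1))=(r\,z(a))(u_j)=z(a)(u_jr). \]
The elements $u_jr$ span $k[G]$, so $aF-F=z(a)$.
\end{proof}

\section{The functor $\Sf$}

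\begin{definition}
For $G\in\K_c$ and $i\ge1$ let $E_i(G)=\bigoplus_{s=1}^{c}P_{s-i}(G)$. We define
\[ \Sf(G)=E_1(G)\rtimes G,\qquad \Sf(G)_i=E_i(G)\rtimes G_i, \]
with the product $(f,g)(f',g')=(f+gf',gg')$. Let $\pi:\Sf(G)\to G$ be the projection.
\end{definition}

\begin{lemma}\label{functor}
\begin{enumerate}
\item $\Sf(G)\in\K_c$ and $\pi(\Sf(G)_i)=G_i$.
\item Every automorphism of $G$ lifts to an automorphism of $\Sf(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
ad (1) We have $E_{c+1}=0$. By (\ref{lower}) each $E_j$ is a submodule, and $(g-1)E_j\subseteq E_{i+j}$ for $g\in G_i$. Hence the subgroups $\Sf(G)_n$ are normal, and the elements of $E_i\cup G_i$ commute with those of $E_j\cup G_j$ modulo $\Sf(G)_{i+j}$. For $(f,g)\in\Sf(G)_i$ we get
\[ (f,g)^p=\big((1+g+\dots+g^{p-1})f,\ g^p\big)=\big((g-1)^{p-1}f,\ g^p\big)\in\Sf(G)_{pi}. \]

ad (2) The construction is functorial for isomorphisms of filtered groups.
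\end{proof}

\noindent First we show that an embedding into $G$ has essentially one lift to $\Sf(G)$.

\begin{theorem}\label{unique}
Let $e_1,e_2:A\to\Sf(G)$ be embeddings such that $\pi e_1=\pi e_2$ is an embedding of $A$ into $G$. Then there is an automorphism $\tau$ of $\Sf(G)$ with $\pi\tau=\pi$ and $\tau e_1=e_2$.
\end{theorem}

\begin{proof}
We may assume that $A\subseteq G$ and $e_j(a)=(z_j(a),a)$. The $s$-th component of $z_2-z_1$ is an $s$-cocycle on $A$. By Theorem \ref{cocycle} there is some $F\in\bigoplus_{s=1}^cP_s(G)$ with $z_2(a)-z_1(a)=aF-F$ for $a\in A$. Put
\[ \tau(f,g)=(f+gF-F,\ g). \]
The map $g\mapsto gF-F$ is a cocycle that sends $G_i$ into $E_i(G)$. Hence $\tau$ is an automorphism of the filtered group $\Sf(G)$, and it has the required properties.
\end{proof}

\noindent Next we lift extensions of order $p$.

\begin{theorem}\label{lift}
Let $A\subseteq G$ and $B$ be in $\K_c$. Let $q:B\to A$ be a homomorphism with $q(B_i)=A_i$ for all $i$ and $|\ker q|\le p$. Then there is an embedding $e:B\to\Sf(G)$ with $\pi e=q$.
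\end{theorem}

\begin{proof}
If $q$ is injective, take $e(b)=(0,q(b))$. Otherwise $\ker q=\langle t\rangle$ is central of order $p$. Let $s=\deg t$. By Lemma \ref{jennings} we have $t-1\notin J_{s+1}(B)$. Choose $F\in P_s(B)$ with $F(t-1)=1$, and put $z(b)=bF-F$. Then $z(t)(1)=1$.

By (\ref{lower}), $(t-1)z(b)\in P_{-1}(B)=0$. So $z(b)$ can be regarded as a function on $A$. Since $q$ maps $J_n(B)$ onto $J_n(A)$, we have $z(B_i)\subseteq P_{s-i}(A)$. With the map $\rho$ of Corollary \ref{basis} define $z'(b)=z(b)\circ\rho$. The properties of $\rho$ give
\[ z'(bb')=z'(b)+q(b)z'(b'),\qquad z'(B_i)\subseteq P_{s-i}(G),\qquad z'(t)\ne0. \]
We place $z'(b)$ in the $s$-th summand of $E_1(G)$ and put $e(b)=(z'(b),q(b))$. This is a homomorphism with $e(B_i)\subseteq\Sf(G)_i$.

Conversely assume $e(b)\in\Sf(G)_i$. Then $q(b)\in A_i$, so $b=b't^a$ with $b'\in B_i$ and $0\le a<p$. Hence $a\,z'(t)\in P_{s-i}(G)$. This forces $a=0$ or $i\le s$. In both cases $b\in B_i$.
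\end{proof}

\section{The projective limit}

\begin{definition}
Let $M(0)=1$ and $M(n+1)=\Sf(M(n))$. We put
\[ \M=\M(p,c)=\varprojlim M(n),\qquad \M_i=\varprojlim M(n)_i. \]
Let $\pi_n:\M\to M(n)$ be the projection and $N_n$ its kernel. Let $\Gamma$ be the group of all automorphisms of $\M$ that preserve every $N_n$ and every $\M_i$.
\end{definition}

\noindent The $\M_i$ form a filtration, so $\M$ is locally finite. We have $\Gamma=\varprojlim\Gamma_n$, where $\Gamma_n$ consists of the automorphisms of $M(n)$ that preserve the kernels of the projections to all lower levels. In particular $\Gamma$ is closed. By Lemma \ref{functor} the maps $\Gamma_{n+1}\to\Gamma_n$ are onto.

\begin{definition}
A finite subgroup $A$ of $\M$ is \emph{visible at level $n$} if $\pi_n$ restricts to an embedding of $A$ into $M(n)$.
\end{definition}

\noindent If $A$ is visible at level $n$, then it is visible at all higher levels. Every finite subgroup is visible at some level, because $\M_i$ is the intersection of the descending chain of subgroups $\pi_n^{-1}(M(n)_i)$. Visible subgroups play the part of the strong substructures in \cite{Bau19}.

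\begin{theorem}\label{homog}
Let $\bar a$ and $\bar b$ be finite tuples in $\M$. Assume that $\langle\bar a\rangle$ and $\langle\bar b\rangle$ are visible at level $n$, and that $\pi_n(\bar a)=\pi_n(\bar b)$. Then $\gamma(\bar a)=\bar b$ for some $\gamma\in\Gamma$.
\end{theorem}

\begin{proof}
Let $A=\langle\pi_n(\bar a)\rangle$. Let $\alpha:A\to\langle\bar a\rangle$ and $\beta:A\to\langle\bar b\rangle$ be the inverses of the restrictions of $\pi_n$. For $m\ge n$ the maps $\pi_m\alpha$ and $\pi_m\beta$ are embeddings. We construct compatible $\gamma_m\in\Gamma_m$ with $\gamma_m\pi_m\alpha=\pi_m\beta$.

Let $\gamma_n$ be the identity. Given $\gamma_m$, choose a lift $\gamma'\in\Gamma_{m+1}$. The embeddings $\gamma'\pi_{m+1}\alpha$ and $\pi_{m+1}\beta$ of $A$ into $\Sf(M(m))$ both project to the embedding $\pi_m\beta$. Take $\tau$ from Theorem \ref{unique} and put $\gamma_{m+1}=\tau\gamma'$. Since $\tau$ induces the identity on $M(m)$, this is an element of $\Gamma_{m+1}$ above $\gamma_m$. The limit $\gamma$ satisfies $\gamma\alpha=\beta$.
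\end{proof}

\begin{cor}\label{small}
$(\M,\Gamma)$ is small.
\end{cor}

\begin{proof}
For each tuple $\bar a$ choose a level $n$ at which $\langle\bar a\rangle$ is visible. The pair $(n,\pi_n(\bar a))$ determines the orbit of $\bar a$, and there are only countably many such pairs.
\end{proof}

\begin{theorem}\label{universal}
Let $H$ be a second countable profinite group with a filtration by closed subgroups. Then there is a continuous embedding of $H$ into $\M$.
\end{theorem}

\begin{proof}
$H$ is a pro-$p$ group. Hence it has open normal subgroups $H=K_0\supseteq K_1\supseteq\dots$ with trivial intersection and $|K_n/K_{n+1}|\le p$. By Theorem \ref{lift} and induction there are compatible embeddings $H/K_n\to M(n)$. Let $e:H\to\M$ be their limit. Then $e^{-1}(\M_i)=\bigcap_nH_iK_n=H_i$, since $H_i$ is closed.
\end{proof}

\section{New small profinite groups}

\noindent Let $U$ be the group of upper unitriangular $(c+1)\times(c+1)$ matrices over $k$. It has class $c$. If $\mathfrak n$ is the ring of strictly upper triangular matrices, then the subgroups $1+\mathfrak n^i$ form a filtration of $U$. By Theorem \ref{universal} we may regard the Cartesian power $U^\omega$ as a closed filtered subgroup of $\M$.

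\begin{theorem}\label{main}
For every prime $p$ and every $c\ge1$, the profinite group $\M(p,c)$ is small, and each of its open subgroups is nilpotent of class exactly $c$. For $p>c$ it has exponent $p$. In particular Newelski's Conjecture is false.
\end{theorem}

\begin{proof}
Smallness is Corollary \ref{small}. The filtration shows that the class is at most $c$, and that the exponent is $p$ if $p>c$. Every open subgroup of $\M$ contains all but finitely many factors of $U^\omega$. Hence its class is at least $c$.
\end{proof}

\noindent For the rest of this section and in the next one let $c=2$. Put $L_1=\M/\M_2$ and $L_2=\M_2$. The commutator makes $L=L_1\oplus L_2$ a profinite graded Lie algebra over $k$. It has the invariant open ideals
\[ I_n=(N_n\M_2/\M_2)\oplus(N_n\cap\M_2). \]
Since $L$ is an equivariant image of $\M\times\M_2$, it is small under the action of $\Gamma$.

\begin{cor}\label{ring}
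There is a small profinite associative ring in which no open ideal has zero multiplication.
\end{cor}

\begin{proof}
Take $L$ with the bracket as multiplication. It is associative, because all products of three elements vanish. We have $[I_n,I_n]\ne0$ for all $n$, because $N_n$ is not abelian.
\end{proof}

\noindent Let $\Gamma_b$ be the stabilizer of a finite tuple $b$, and let $o(a/b)$ be the orbit of $a$ under $\Gamma_b$. A small profinite structure is \emph{m-normal} if for all finite tuples $a,b$ there is an open neighbourhood $V$ of $a$ such that $V\cap o(a/b)$ has only finitely many images under $\Gamma_a$ (see \cite{New02}). This is the counterpart of one-basedness. To our knowledge all previously known small profinite structures are m-normal.

\begin{cor}
$(\M(p,2),\Gamma)$ is not m-normal.
\end{cor}

\begin{proof}
Let $x_j,y_j$ be the two elementary matrices that generate the $j$-th factor of $U^\omega$. Put $a=x_0$ and $b=x_1$. For $j\ge2$ put $a_j=x_0y_j$ and $b_j=x_1x_j$. Then $a_j\to a$ and $b_j\to b$. Furthermore $a_j$ commutes with $b_i$ if and only if $i\ne j$.

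Let $V$ be an open neighbourhood of $a$, and let $Y=V\cap o(a/b)$. Choose $n$ such that $aN_n\subseteq V$ and $\langle a,b\rangle$ is visible at level $n$. Consider indices $i\ne j$ so large that $x_i,x_j,y_j\in N_n$. Each of the pairs $(a,b)$, $(a,b_i)$, $(a_j,b_i)$ generates a group of order $p^2$ whose nontrivial elements have degree $1$. They have the same image under $\pi_n$. Hence all three groups are visible at level $n$.

By Theorem \ref{homog} there is some $\gamma_i\in\Gamma_a$ with $\gamma_i(b)=b_i$, and
\[ a_j\in aN_n\cap o(a/b_i)\subseteq\gamma_i(Y). \]
But $a_j\notin\gamma_j(Y)$, since $\gamma_j(Y)$ centralizes $b_j$. So $Y$ has infinitely many images under $\Gamma_a$.
\end{proof}

\section{A small superstable group}

\noindent We show that the conjecture also fails for the groups that motivated it. Let $p>2$. Choose infinite-dimensional $k$-vector spaces $V$ and $W$, and define a graded Lie algebra $F=F_1\oplus F_2$ by
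\[ F_1=L_1\oplus V,\qquad F_2=\Lambda^2F_1\oplus L_2\oplus W,\qquad [x,y]=x\wedge y\ \text{ for } x,y\in F_1. \]
There is a unique graded homomorphism $F\to L$ that is the identity on $L_1$ and $L_2$ and vanishes on $V$ and $W$. Let $T$ be the complete theory of the graded Lie algebra $F$ with predicates for the preimages of the ideals $I_n$.

\begin{theorem}
$T$ is small and superstable. It defines a group $G$ such that $G/G^0$ is not abelian-by-finite.
\end{theorem}

\begin{proof}
Let $C=C_1\oplus C_2$ be an $\aleph_1$-saturated model of $T$. The theory describes each finite quotient $C/I_n(C)$ together with its chain of ideals. By K\"onig's Lemma there is a graded homomorphism $h:C\to L$ with dense image and $h^{-1}(I_n)=I_n(C)$ for all $n$. We call such a map a \emph{colouring}. If $\gamma\in\Gamma$, then $\gamma h$ is again a colouring.

The bracket embeds $\Lambda^2C_1$ into $C_2$, since this is expressed by a set of sentences true in $F$. Saturation and the presence of $V$ and $W$ in $F$ give the following for every finite graded subalgebra $A$ of $C$:
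\begin{itemize}
\item[(a)] Every element of $L_1$ is the colour of some $v\in C_1\setminus A_1$.
\item[(b)] Every element of $L_2$ is the colour of some $w\in C_2\setminus(A_2+\Lambda^2C_1)$.
\end{itemize}
Call a graded subalgebra $A$ \emph{strong} if $A_2\cap\Lambda^2C_1=\Lambda^2A_1$. Every finite graded subalgebra $A$ lies in a finite strong one. Indeed, choose a finite subspace $B_1\supseteq A_1$ with $A_2\cap\Lambda^2C_1\subseteq\Lambda^2B_1$, and put $B_2=A_2+\Lambda^2B_1$.

Let $A$ be strong, and let $v$ and $w$ be as in (a) and (b). Then
\[ \langle A,v\rangle=A\oplus kv\oplus(A_1\wedge v)\quad\text{and}\quad\langle A,w\rangle=A\oplus kw \]
are strong, and their isomorphism types over $A$ do not depend on $v$ and $w$. Every strong $B$ that is finitely generated over $A$ is reached by finitely many such steps. One first adds a basis of $B_1$ over $A_1$ and then the missing elements of $B_2$.

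By (a) and (b), for any two colourings $h$ and $h'$ the isomorphisms $f$ between finite strong subalgebras with $h'f=h$ form a back-and-forth system. Hence they are elementary. So the type of an enumerated finite strong subalgebra is determined by its isomorphism type and by the $\Gamma$-orbit of its tuple of colours. Since $L$ is small, $T$ is small.

Every elementary submodel $D$ of $C$ is strong. As above, every finite tuple lies in a strong $B$ that is obtained from $D$ in finitely many steps. The kinds and colours of these steps determine $B$ up to a colour preserving isomorphism over $D$. Such an isomorphism is elementary, since $B$ is a directed union of finite strong subalgebras. Hence there are at most $|D|+2^{\aleph_0}$ types over $D$, and $T$ is superstable.

Finally let $G$ be $C$ with the Baker--Campbell--Hausdorff product $x\circ y=x+y+\frac12[x,y]$. The $I_n(C)$ are definable subgroups of finite index, so $h$ induces a homomorphism of $G/G^0$ onto $(L,\circ)$. In $(L,\circ)$ the group commutator is the bracket. The closure of an abelian subgroup of finite index would be abelian and would contain some $I_n$. This contradicts $[I_n,I_n]\ne0$.
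\end{proof}

\section{Soluble small groups}

\noindent In this section $(G,\Gamma)$ is an arbitrary small profinite group. The first lemma collects basic facts from \cite{New01}. We include the short proofs.

\begin{lemma}\label{acc}
\begin{enumerate}
\item Smallness is preserved if we replace $\Gamma$ by the stabilizer of a finite tuple. It is also preserved if we replace $G$ by a closed invariant subgroup, or by the quotient by a closed invariant normal subgroup.
\item Every nonempty closed invariant set $X\subseteq G^m$ contains an orbit that is open in $X$.
\item Invariant subgroups are closed, and every ascending chain of them becomes stationary.
\item If $G$ is abelian, then it has finite exponent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate.

ad (2) Orbits are compact. By Baire's Theorem one of them has an interior point in $X$, and then all its points are interior.

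ad (3) Let $H$ be an invariant subgroup. An orbit that is open in $\overline H$ meets $H$, so it is contained in $H$. Hence $H$ is open in $\overline H$, and $H=\overline H$. In particular the union of a chain $H_0\subseteq H_1\subseteq\dots$ of invariant subgroups is compact. By Baire's Theorem some $H_n$ has finite index in it.

ad (4) For $g\in G$ the group $\langle g\rangle$ is $\Gamma_g$-invariant. So it is compact and countable, hence finite. Now apply (3) to the subgroups $\{g:g^{n!}=1\}$.
\end{proof}

\noindent The next result is a counterpart of G.~Cherlin's theorem on $\aleph_0$-categorical commutative nilrings \cite{Che80}. The step from rings to soluble groups is modelled on the $\aleph_0$-categorical case \cite{AM97}. Rings need not have a unit.

\begin{theorem}\label{nil}
Let $R$ be a commutative small profinite ring with $pR=0$, and assume that $x^{p^e}=0$ for all $x\in R$. Then $R$ is nilpotent.
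\end{theorem}

\begin{proof}
The $p$-th powers form an invariant subring. By induction on $e$ it is nilpotent, and so is the ideal it generates. Passing to the quotient by this ideal, we may assume that $x^p=0$ for all $x$. The ideals $\{t:tR^m=0\}$ form an ascending chain, which becomes stationary. Passing to the quotient by its union, we may assume that $tR=0$ implies $t=0$. We have to show $R=0$. Suppose $R\ne0$.

\smallskip
\noindent{\bf Claim.} If $t\ne0$, then every nonempty open subset of $R$ contains some $x$ with $tx^{p-1}\ne0$.
\smallskip

Otherwise there are some $x\in R$ and an open ideal $N$ with $t(x+y)^{p-1}=0$ for all $y\in N$. Taking $p-1$ successive differences gives $(p-1)!\,ty_1\cdots y_{p-1}=0$ for all $y_i\in N$. The finite nil ring $R/N$ is nilpotent, so $R^m\subseteq N$ for some $m$. Hence $tR^{m(p-1)}=0$, and therefore $t=0$. This proves the claim.

Let $I$ be the additive group generated by all products $xy$. It is closed by Lemma \ref{acc}. Choose $(a_0,b_0)$ in an orbit $O$ that is open in $I\times I$. For any pair $(a,b)$ we define an ascending chain of additive subgroups $K_m=K_m(a,b)$ by
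\[ K_0=0,\qquad K_{m+1}=\{z\in R: bz\in aK_m\}. \]
For every $n\ge2$ we will find $(a,b)\in O$ with $K_{n-1}\ne K_n$. Then the chain for $(a_0,b_0)$ does not become stationary. This contradicts Lemma \ref{acc} for the stabilizer of $(a_0,b_0)$.

Write $a_0=\sum_{i\in S}x_iy_i$ and $b_0=\sum_{i\in S'}x_iy_i$, where $S$, $S'$ and $\{1,\dots,n\}$ are disjoint finite index sets. Put $x_i=y_i=0$ for $1\le i\le n$, and consider
\[ a=\sum_{i\in S}x_iy_i+\sum_{i=1}^nx_iy_i,\qquad b=\sum_{i\in S'}x_iy_i+\sum_{i=2}^nx_iy_{i-1}. \]
The pair $(a,b)$ stays in $O$ if all $x_i$ and $y_i$ are moved slightly. Using the claim, we move them one after the other so that $XY\ne0$, where $X=\prod x_i^{p-1}$ and $Y=\prod y_i^{p-1}$. These products run over all three index sets.

For $1\le i\le n$ let $u_i$ be the monomial $X$ with the exponent of $x_i$ lowered by one. Define $v_i$ in the same way from $Y$. Then $x_iu_i=X$ and $y_iv_i=Y$, while $x_ju_i=y_jv_i=0$ for $j\ne i$. Hence
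\[ au_i=Xy_i,\qquad bu_1=0,\qquad bu_i=au_{i-1},\qquad av_i=bv_{i-1}, \]
where $i\ge2$ in the last two equations. It follows that $u_i\in K_i$.

By induction on $m$ we have $v_jaK_m=0$ for $m<j\le n$. Indeed, if $z\in K_{m+1}$ and $m+1<j\le n$, then
\[ v_jaz=v_{j-1}bz\in v_{j-1}aK_m=0. \]
But $v_nau_n=XY\ne0$. Hence $u_n\in K_n\setminus K_{n-1}$, as required.
\end{proof}

\begin{theorem}\label{soluble}
A soluble-by-finite small profinite group has finite exponent and an open nilpotent subgroup.
\end{theorem}

\begin{proof}
Some $N_n$ is soluble, so we may assume that $G$ is soluble. By Lemma \ref{acc} the terms of the derived series are closed and its factors have finite exponent. Hence $G$ has finite exponent.

First let $G$ be metabelian, and put $Q=G/G'$. The group $G'$ has a finite characteristic series with elementary abelian factors. It suffices to find, for each factor $B$, an open subgroup of $Q$ that acts nilpotently on $B$. Let $p$ be the exponent of $B$. Write $Q=P\times D$, where $P$ is the Sylow $p$-subgroup, and let $p^e$ be the exponent of $P$.

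Let $D_n$ be the intersection of $D$ with the image of $N_n$. If $B'$ is an open $Q$-submodule of $B$, then some $D_n$ acts trivially on $B/B'$. Fixed points lift under coprime action, so $B=C_B(D_n)+B'$. Hence $\bigcup_nC_B(D_n)$ is dense in $B$. By Lemma \ref{acc}(3) some $D_n$ acts trivially on $B$.

Let $\Delta$ be the augmentation ideal of $k[P]$, and let $a\in B$. The submodule $k[P]a$ is $\Gamma_a$-invariant, hence closed. We make it a commutative ring by $(ra)(r'a)=rr'a$. Its open $P$-submodules are ideals, and $\Gamma_a$ acts by ring automorphisms. So the ideal $\Delta a$ is a small profinite ring, and it satisfies $x^{p^e}=0$. By Theorem \ref{nil} we have $\Delta^ma=0$ for some $m$. Thus $B$ is the union of the invariant subgroups $\{a:\Delta^ma=0\}$, and it equals one of them. Hence $P\times D_n$ acts nilpotently on $B$.

For the general case we use induction on the derived length. It gives some $n$ such that $H=G'\cap N_n$ is nilpotent. The group $N_n/H'$ is small and metabelian, so it has an open normal nilpotent subgroup $K/H'$. By Fitting's Theorem $KH/H'$ is nilpotent. P.~Hall's criterion \cite{Hal58} says that a group is nilpotent if it has a nilpotent normal subgroup $H$ such that the quotient by $H'$ is nilpotent. Hence the open subgroup $KH$ is nilpotent.
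\end{proof}

\noindent The groups of section 5 show that nothing more can be said about closed subgroups.

\begin{theorem}\label{char}
For a second countable profinite group $H$ the following are equivalent:
\begin{enumerate}
\item $H$ is isomorphic to a closed subgroup of a soluble-by-finite small profinite group.
\item $H$ has finite exponent and an open nilpotent subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by Theorem \ref{soluble}.

Assume (2), and let $N$ be an open normal nilpotent subgroup of $H$. It is the direct product of finitely many Sylow subgroups. Let $P$ be its Sylow $p$-subgroup, with lower central series $\gamma_i(P)$. The Zassenhaus series
\[ P_n=\prod_{ip^j\ge n}\gamma_i(P)^{p^j} \]
satisfies $[P_m,P_n]\subseteq P_{m+n}$ and $P_n^p\subseteq P_{pn}$ (see \cite{Laz54}). It reaches $1$, because $P$ is nilpotent of finite exponent. Hence the closures of the $P_n$ form a filtration for some $c$. By Theorem \ref{universal}, $P$ embeds in $\M(p,c)$.

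So $N$ embeds in a finite product $M$ of groups $\M(p,c)$. This product is nilpotent, and it is small under the product $\Gamma$ of the given automorphism groups. By the Kaloujnine--Krasner Theorem, $H$ embeds continuously in
\[ M\wr(H/N)=M^{H/N}\rtimes H/N. \]
Let $\Gamma$ act diagonally on $M^{H/N}$ and trivially on $H/N$. A finite tuple in the wreath product is given by a finite tuple in $M$ and a tuple in the finite group $H/N$. Hence the wreath product is small, and it is nilpotent-by-finite.
\end{proof}

\end{document}
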